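\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Irreducible and Weyl Modules for Hyper Loop Algebras]{Irreducible and Weyl Modules for Hyper Loop Algebras by Interpolation and Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Jakeli\'c and Moura on finite-dimensional modules for hyper loop algebras: the classification of the irreducible modules, the loop version of Steinberg's Tensor Product Theorem, and the finite-dimensionality and universality of the Weyl modules. The proofs rest on a multiplicative function on Laurent polynomials, Lagrange interpolation, and division with remainder. We also correct the ``only if'' half of the tensor product theorem, which has exceptions when the Dynkin diagram has an edge of multiplicity equal to the characteristic.
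\end{abstract}

\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra of finite dimension and $\F$ an algebraically closed field of characteristic $p>0$. Garland's integral form \cite{G} for $\tlie g=\lie g\otimes\C[t,t^{-1}]$ yields, by change of scalars, the hyper loop algebra $U(\tlie g)_\F$. Jakeli\'c and Moura \cite{JM} proved three basic theorems about its finite-dimensional modules, extending work of Chari and Pressley \cite{C,CP1,CP2} in characteristic zero. The irreducible modules are classified by Drinfeld polynomials \cite[Corollary 3.5]{JM}. They obey a tensor product theorem of Steinberg type \cite[Theorem 3.4]{JM}. Finally, each Drinfeld polynomial has a universal finite-dimensional $\ell$-highest-weight module, its Weyl module \cite[Theorem 3.11]{JM}. We reprove these as Theorems \ref{t:class}, \ref{t:tensor} and \ref{t:weyl}.

The simplification comes from working with the divided powers of $x_\alpha^\pm\otimes f$ for all Laurent polynomials $f$, and not only for monomials. Each of the three main steps of \cite{JM} then becomes a short computation in $\F[t,t^{-1}]$.

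The first step is to relate the eigenvalues of the series $\Lambda_i^+(u)$ and $\Lambda_i^-(u)$ on an $\ell$-highest-weight vector. In \cite{JM} an induction shows that some universal relation holds, and the relation is identified after the irreducible modules have been constructed. Here the eigenvalues are $N(1-ut^{\pm1})$ for a multiplicative function $N$, and the relation follows by factoring $t-u$ in two ways.

The second step is the irreducibility of tensor products of evaluation modules. The proof in \cite{JM} uses a Frobenius map for $U(\tlie g)_\F$, reruns the argument of \cite{CP1} for the modular loop algebra, and then reruns the proof of Steinberg's theorem. Here Lagrange interpolation shows that evaluation at $n$ distinct points maps $U(\tlie g)_\F$ onto $U(\lie g)_\F^{\otimes n}$. The classification thus becomes independent of Steinberg's theorem, which is needed only to decompose a single evaluation module in base $p$.

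The third step is the finite-dimensionality of the Weyl modules. In \cite{JM} one bounds the weights by means of the Weyl group, and then runs nested inductions on the degree, the largest exponent and the loop degree of a monomial. Here one comparison of degrees shows that $(x_\alpha^-\otimes f)^{(k)}v$ depends only on the remainder of $f$ modulo a fixed polynomial. This works for all $k$ at once and over any commutative ring.

One correction is necessary. The ``only if'' half of \cite[Theorem 3.4]{JM} is false for $p=2$ in types $B,C,F_4$ and for $p=3$ in type $G_2$. Theorem \ref{t:tensor} coincides with the original statement in all other cases, and gives the exact criterion in these.

Several ingredients have precedents. Lemma \ref{l:garland} is Garland's identity \cite[Lemma 7.5]{G}, which Chamberlin extended to arbitrary arguments \cite{Ch}. The proof by $2\times2$ matrices that we include appears in Lau and Mathieu \cite[\S3.2]{LM}. Interpolation is a standard device in characteristic zero. The case $k=1$ of Lemma \ref{l:division}, which is all one needs in characteristic zero, goes back to \cite{CP2}. The function $N$ and that lemma are modelled on Roby's multiplicative polynomial laws \cite{R} and on the Cayley--Hamilton theorem. Lemma \ref{l:joined} is known, cf.\ \cite[(1.6)]{Se}. Among later works, \cite{BM,BC} extend results of \cite{JM} to twisted loop algebras and to map algebras, and \cite{Fu} treats evaluation modules for affine Schur algebras. Finer information on Weyl modules, which we do not recover, is obtained in \cite{BMM,BW}.

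Section \ref{s:hyper} sets up the hyperalgebras and proves Garland's identity. Section \ref{s:finite} concerns $U(\lie g)_\F$. The only results of representation theory that we quote are Theorems \ref{t:garland}, \ref{t:finite} and \ref{t:steinberg}, all of them classical. The three theorems are proved in Section \ref{s:main}, and Section \ref{s:red} draws a consequence for reduction modulo $p$.

\section{Hyperalgebras}\label{s:hyper}

From here on $\K$ is a nonzero commutative ring and $\F$ is an algebraically closed field. The characteristic of $\F$ is arbitrary, except in statements involving $p$, where it is $p>0$.

\subsection{The Integral Form}
Let $I$ be the set of nodes of the Dynkin diagram of $\lie g$, $R^+$ the set of positive roots, $\alpha_i$ the simple roots, and $P\supset P^+$ the sets of integral and dominant integral weights. Fix a Chevalley basis $x_\alpha^\pm,h_i$. Write $h_\alpha=[x_\alpha^+,x_\alpha^-]$, $x_i^\pm=x_{\alpha_i}^\pm$, $x_{\alpha,r}^\pm=x_\alpha^\pm\otimes t^r$, and $x^{(k)}=x^k/k!$. For a nonzero integer $s$ put
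\[
\Lambda_{i;s}(u)=\exp\big(h_i\otimes\log(1-ut^s)\big),\qquad \Lambda_i^\pm(u)=\Lambda_{i;\pm1}(u).
\]
Let $U(\tlie g)_\Z$ be the subring of $U(\tlie g)$ generated by all $(x_{\alpha,r}^\pm)^{(k)}$, and $U(\lie g)_\Z$ the subring generated by those with $r=0$. For each summand $\lie a$ of $\tlie g=\tlie n^-\oplus\tlie h\oplus\tlie n^+$, put $U(\lie a)_\Z=U(\lie a)\cap U(\tlie g)_\Z$. The following is contained in the basis theorem \cite[Theorem 5.8]{G}, by which hyper loop algebras are defined in \cite{JM}.

\begin{thm}\label{t:garland}
We have $U(\tlie g)_\Z\cong U(\tlie n^-)_\Z\otimes U(\tlie h)_\Z\otimes U(\tlie n^+)_\Z$ by multiplication. The ordered monomials $\prod_{\alpha,r}(x_{\alpha,r}^\pm)^{(k_{\alpha,r})}$ form a $\Z$-basis of $U(\tlie n^\pm)_\Z$. The ring $U(\tlie h)_\Z$ is generated by the $\binom{h_i}{k}$ and the coefficients of the $\Lambda_{i;s}(u)$.\qed
\end{thm}

The values $s=\pm1$ suffice. Indeed, $\Lambda_{i;\pm s}(u^s)=\prod_{\zeta^s=1}\Lambda_i^\pm(\zeta u)$ for $s>0$, and integral symmetric polynomials in the $s$-th roots of unity are integers.

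A subscript $\K$ in place of $\Z$ denotes extension of scalars. The comultiplication of $U(\tlie g)$ makes each series $\sum_k u^k(x_{\alpha,r}^\pm)^{(k)}$ group-like, so it passes to $U(\tlie g)_\K$.

Filter $U(\tlie n^-)_\K$ by the degree $\sum k_{\alpha,r}$ of the basis monomials. Over $\Z$ this is the restriction of the Poincar\'e--Birkhoff--Witt filtration of $U(\tlie n^-)$. Hence it is a ring filtration, and $\gr U(\tlie n^-)_\K$ is commutative.

\subsection{Garland's Identity}
Let $A=\K[t,t^{-1}]$. For $x=x_\alpha^\pm$ and $f=\sum_r c_rt^r\in A$, define
\[
(x\otimes f)^{(k)}=\sum_{\sum k_r=k}\ \prod_r c_r^{k_r}(x\otimes t^r)^{(k_r)}\in U(\tlie g)_\K .
\]
For $f\in A[[u]]$ the same formula defines an element of $U(\tlie g)_\K[[u]]$. For fixed $x$ these elements commute, and for $c\in\K[[u]]$ we have
\begin{equation}\label{e:dp}
\begin{aligned}
(x\otimes cf)^{(k)}&=c^k(x\otimes f)^{(k)},\\
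(x\otimes(f+f'))^{(k)}&=\sum_{j=0}^k(x\otimes f)^{(j)}(x\otimes f')^{(k-j)}.
\end{aligned}
\end{equation}

\begin{lem}\label{l:garland}
Let $\alpha\in R^+$. The coefficients of $H_\alpha(g)=\exp(h_\alpha\otimes\log g)$ are polynomials over $U(\tlie h)_\Z$ in those of $g$. Thus $H_\alpha(g)\in U(\tlie h)_\K[[u]]$ is defined for all $\K$ and all $g\in1+uA[[u]]$, and $H_\alpha(gg')=H_\alpha(g)H_\alpha(g')$.

If a vector $v$ of a $U(\tlie g)_\K$-module is killed by all $(x_{\alpha,r}^+)^{(j)}$ with $j>0$, then
\begin{equation}\label{e:garland}
(x_\alpha^-\otimes b/g)^{(k)}H_\alpha(g)\,v=\sum_{j\ge0}u^j(x_\alpha^+\otimes a)^{(j)}(x_\alpha^-\otimes b)^{(j+k)}v
\end{equation}
for all $k\ge0$ and $a,b\in A[[u]]$, where $g=1+uab$.
\end{lem}

\begin{proof}
First let $\K$ be a polynomial ring over $\Z$, so that we can compute over $\K\otimes\C$. Put $u=yz$ with new variables $y,z$. We have
\[
\begin{pmatrix}1&ya\\0&1\end{pmatrix}
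\begin{pmatrix}1&0\\zb&1\end{pmatrix}=
\begin{pmatrix}1&0\\zb/g&1\end{pmatrix}
\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}
\begin{pmatrix}1&ya/g\\0&1\end{pmatrix}.
\]
Each factor is the exponential of an $\lie{sl}_2$-valued series in $y,z$ without constant term. Taking logarithms by the Campbell--Hausdorff formula turns the equality into an identity of Lie series. That identity also holds in the enveloping algebra, and exponentiating it there gives
\begin{equation}\label{e:gauss}
e^{x_\alpha^+\otimes ya}\,e^{x_\alpha^-\otimes zb}
=e^{x_\alpha^-\otimes zb/g}\,H_\alpha(g)\,e^{x_\alpha^+\otimes ya/g}.
\end{equation}
The four factors other than $H_\alpha(g)$ are units of $U(\tlie g)_\K[[y,z]]$, so $H_\alpha(g)$ is one too. Taking $b=1$ and $a$ with indeterminate coefficients proves the first assertion. Multiplicativity and \eqref{e:gauss} now pass to every $\K$ by specialization. Finally, apply \eqref{e:gauss} to $v$, which is fixed by the last factor, and collect the terms in $z^ku^n$, $n\ge0$.
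\end{proof}

If $h_\alpha=\sum_i n_ih_i$, the definition gives
\begin{equation}\label{e:H}
H_\alpha(1+u)=\sum_k\binom{h_\alpha}{k}u^k,\qquad H_\alpha(1-ut^{\pm1})=\prod_i\Lambda_i^\pm(u)^{n_i}.
\end{equation}

\section{Modules for $U(\lie g)_\F$}\label{s:finite}

\subsection{Classical Results}
A vector has weight $\mu\in P$ if every $\binom{h_i}{k}$ acts on it by $\binom{\mu(h_i)}{k}$. For the next theorem see \cite[Chapters II.1 and II.2]{J}.

\begin{thm}\label{t:finite}\hfill
\begin{enumerate}
\item[(a)] A finite-dimensional $U(\lie g)_\F$-module is the direct sum of its weight spaces, and its set of weights is stable under the Weyl group.
\item[(b)] Each $\lambda\in P^+$ is the highest weight of a unique finite-dimensional irreducible module $V(\lambda)$.
\item[(c)] Each $(x_\alpha^+)^{(k)}$ lies in the subalgebra generated by the $(x_i^+)^{(l)}$.\qed
\end{enumerate}
\end{thm}

Let $P_p^+$ consist of the $\mu\in P^+$ with $\mu(h_i)<p$ for all $i$. The support of $\mu$ is $\{i:\mu(h_i)\ne0\}$. Call $p$ \emph{special} if the Dynkin diagram has an edge of multiplicity $p$. The following is \cite[Theorems 1.1 and 11.1]{St}; for part (a) see also \cite[II.3.16--17]{J}.

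\begin{thm}\label{t:steinberg}\hfill
\begin{enumerate}
\item[(a)] $V(p^l\mu)$ is the pull-back of $V(\mu)$ by the $l$-th power of the Frobenius endomorphism of the Hopf algebra $U(\lie g)_\F$. If $\lambda_l\in P_p^+$, then $\bigotimes_lV(p^l\lambda_l)\cong V(\sum_lp^l\lambda_l)$.
\item[(b)] Suppose that $p$ is special and that $\mu,\nu\in P_p^+$ are supported on the short and on the long simple roots, respectively. Then $V(\mu)\otimes V(\nu)\cong V(\mu+\nu)$.\qed
\end{enumerate}
\end{thm}

\subsection{Reducible Tensor Products}
Say that $\mu,\nu\in P_p^+$ are \emph{joined} if their supports are connected by a path in the Dynkin diagram, possibly a single node, with no edge of multiplicity $p$. Two nonzero weights are joined unless they are, in some order, as in Theorem \ref{t:steinberg}(b).

\begin{lem}\label{l:joined}
If $\mu,\nu\in P_p^+$ are joined, then $V(\mu)\otimes V(\nu)$ is reducible.
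\end{lem}

\begin{proof}
Label a shortest such path $1,\dots,n$. Along it, $\mu$ is nonzero only at $1$ and $\nu$ only at $n$. Let $v_0\in V(\mu)$ and $w_n\in V(\nu)$ be highest-weight vectors, and set $v_j=x_j^-v_{j-1}$ and $w_{j-1}=x_j^-w_j$ for $1\le j\le n$.

For $1\le i\le j$ we have $x_i^+v_j=c_i\,x_j^-\cdots x_{i+1}^-v_{i-1}$, where $c_1=\mu(h_1)$ and $c_i=-\alpha_{i-1}(h_i)$ for $i>1$. These scalars are nonzero in $\F$. If $i<j$ the result is zero, because $x_{i+1}^-$ commutes with $x_1^-,\dots,x_{i-1}^-$ and kills $v_0$. Hence $x_i^+v_j=\delta_{ij}c_jv_{j-1}$ for all $i\in I$. Likewise $x_i^+w_{j-1}=\delta_{ij}d_jw_j$ with $d_j\ne0$. In particular, all the $v_j$ and $w_j$ are nonzero.

The vectors $v_j\otimes w_j$, $0\le j\le n$, therefore span a space $E$ of dimension $n+1$ and of weight $\mu+\nu-\alpha_1-\dots-\alpha_n$. For $1\le i\le n$, the operator $x_i^+$ maps $E$ into the line through $v_{i-1}\otimes w_i$. So some nonzero vector of $E$ is killed by these $n$ operators. All other $(x_i^+)^{(k)}$ with $i\in I$, $k>0$, kill $E$ for reasons of weight. By Theorem \ref{t:finite}(c), this is a highest-weight vector. Its weight is lower than $\mu+\nu$, so it generates a proper submodule.
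\end{proof}

\section{Modules for $U(\tlie g)_\F$}\label{s:main}

\subsection{Drinfeld Polynomials}
An \emph{$\ell$-highest-weight vector} of a $U(\tlie g)_\F$-module is an eigenvector $v\ne0$ of $U(\tlie h)_\F$ which is killed by all $(x_{\alpha,r}^+)^{(k)}$, $k>0$. Note that $(x_{\alpha,r}^\pm)^{(k)}$ shifts weights by $\pm k\alpha$. So if $v$ has weight $\lambda$, then $U(\tlie g)_\F v=U(\tlie n^-)_\F v$ is the direct sum of $\F v$ and of weight spaces of lower weight. It therefore has a unique irreducible quotient.

Let $\mathcal P_\K^+$ be the set of tuples $\bo=(\bo_i)_{i\in I}$ of polynomials in $\K[u]$ with constant term $1$ and invertible leading coefficient. Define $\wt(\bo)\in P^+$ by $\wt(\bo)(h_i)=\deg\bo_i$. Put $\bo_i^+=\bo_i$, and let $\bo_i^-$ be the scalar multiple of $u^{\deg\bo_i}\bo_i(u^{-1})$ with constant term $1$.

\begin{defn}
Let $\bo\in\mathcal P_\K^+$ and $\lambda=\wt(\bo)$. The \emph{Weyl module} $W_\K(\bo)$ is the $U(\tlie g)_\K$-module with one generator $v$ and relations
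\begin{gather}
(x_{\alpha,r}^+)^{(k)}v=0,\qquad \binom{h_i}{k}v=\binom{\lambda(h_i)}{k}v,\qquad \Lambda_i^\pm(u)v=\bo_i^\pm(u)v,\label{e:top}\\
(x_{\alpha,r}^-)^{(l)}v=0,\label{e:nil}
\end{gather}
where $\alpha\in R^+$, $i\in I$, $r\in\Z$, $k>0$ and $l>\lambda(h_\alpha)$.
\end{defn}

In \cite{JM} the exponent $k$ runs only over the powers of $p$. By Lucas's congruence this defines the same module.

\begin{prop}\label{p:drinfeld}
An $\ell$-highest-weight vector $v$ of a finite-dimensional $U(\tlie g)_\F$-module satisfies \eqref{e:top} and \eqref{e:nil} for a unique $\bo\in\mathcal P_\F^+$, called its Drinfeld polynomial.
\end{prop}

\begin{proof}
Apply Theorem \ref{t:finite}(a) to $U(\tlie g)_\F v$, and let $\lambda\in P$ be the weight of $v$. The reflection in $\alpha$ takes $\lambda-l\alpha$ to $\lambda+(l-\lambda(h_\alpha))\alpha$. So $\lambda-l\alpha$ is not a weight of this module when $l>\lambda(h_\alpha)$. This gives $\lambda\in P^+$ and \eqref{e:nil}.

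Fix $i\in I$, and put $m=\lambda(h_i)$ and $A=\F[t,t^{-1}]$. Since the $\lambda$-weight space is $\F v$, we can define $N:A\to\F$ by
\[
N(f)\,v=\sum_{j=0}^m(x_i^+\otimes(f-1))^{(j)}(x_i^-)^{(j)}v .
\]
Let $g\in1+uA[u]$. By \eqref{e:garland} with $k=0$ and $b=1$, the eigenvalue of $H_{\alpha_i}(g)$ on $v$ is a polynomial in $u$, whose value at $c\in\F$ is $N(g|_{u=c})$. We use this three times.

Every $f\in A$ is the value of $1+u(f-1)$ at $u=1$, and $H_{\alpha_i}$ is multiplicative, so $N$ is multiplicative. Taking $g=1+u$ and using \eqref{e:H}, we get $N(c)=c^m$ for $c\in\F^\times$. Taking $g=1-ut^{\pm1}$, we see that the eigenvalue $\varphi^\pm(u)$ of $\Lambda_i^\pm(u)$ is a polynomial, with $\varphi^\pm(c)=N(1-ct^{\pm1})$. Consequently
\[
N(t)\,\varphi^-(c)=N(t-c)=(-c)^m\varphi^+(c^{-1})\qquad(c\in\F^\times).
\]
As $N(t)N(t^{-1})=1$ and $\F$ is infinite, $u^m\varphi^+(u^{-1})$ is a nonzero scalar multiple of $\varphi^-(u)$. Both $\varphi^\pm$ have constant term $1$. Hence $\bo_i=\varphi^+$ has degree exactly $m$, and $\bo_i^-=\varphi^-$.
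\end{proof}

\subsection{Irreducible Modules}
We abbreviate $\sum_k\binom hk z^k$ to $(1+z)^h$.

\begin{prop}\label{p:ev}
Given $a_1,\dots,a_n\in\F^\times$, there is an algebra map $U(\tlie g)_\F\to U(\lie g)_\F^{\otimes n}$ such that, for $x=x_\alpha^\pm$ and $f\in\F[t,t^{-1}]$,
\begin{align*}
\sum_ku^k(x\otimes f)^{(k)}&\longmapsto\bigotimes_{j=1}^n\Big(\sum_ku^kf(a_j)^kx^{(k)}\Big),\\
\Lambda_i^\pm(u)&\longmapsto\bigotimes_{j=1}^n(1-a_j^{\pm1}u)^{h_i}.
\end{align*}
It is surjective if the $a_j$ are distinct.
\end{prop}

\begin{proof}
Work first over $\C$, with invertible indeterminates in place of the $a_j$. For $y\in\lie g$, let $y^{[j]}\in U(\lie g)^{\otimes n}$ be $y$ placed in the $j$-th factor. Then $y\otimes f\mapsto\sum_jf(a_j)y^{[j]}$ is a Lie algebra map, and its extension to $U(\tlie g)$ satisfies both formulas, by exponentiation. The first formula, for $f=t^r$, shows that $U(\tlie g)_\Z$ maps into $U(\lie g)_\Z^{\otimes n}[a_1^{\pm1},\dots,a_n^{\pm1}]$. We can thus specialize to $\F$, where \eqref{e:dp} extends the first formula to all $f$.

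If the $a_j$ are distinct, choose a polynomial $f$ equal to $1$ at $a_j$ and to $0$ at the other points. Then $(x\otimes f)^{(k)}$ maps to $x^{(k)}$ placed in the $j$-th factor. Such elements generate $U(\lie g)_\F^{\otimes n}$.
\end{proof}

For $n=1$ and $a_1=a$, the pull-back of a $U(\lie g)_\F$-module $V$ is the \emph{evaluation module} $V(a)$. We write $V(\lambda,a)$ when $V=V(\lambda)$. For general $n$, the first formula shows that $\bigotimes_jV_j(a_j)$ is the pull-back of the outer tensor product of the $V_j$.

\begin{thm}\label{t:class}\hfill
\begin{enumerate}
\item[(a)] Let $a_1,\dots,a_n\in\F^\times$ be distinct, and let $V_1,\dots,V_n$ be finite-dimensional $U(\lie g)_\F$-modules. Then $\bigotimes_jV_j(a_j)$ is irreducible if and only if every $V_j$ is.
\item[(b)] Every finite-dimensional irreducible $U(\tlie g)_\F$-module is generated by an $\ell$-highest-weight vector. Taking its Drinfeld polynomial is a bijection from the isomorphism classes of these modules to $\mathcal P_\F^+$. If $\bo_i=\prod_j(1-a_ju)^{\lambda_j(h_i)}$ for all $i$, with $\lambda_j\in P^+$ and distinct $a_j\in\F^\times$, the module corresponding to $\bo$ is
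\[
V(\bo)=\bigotimes_jV(\lambda_j,a_j).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{p:ev}, the module has the same submodules as the outer tensor product. By Burnside's theorem, the latter is irreducible exactly when all its factors are.

(b) Let $V$ be finite-dimensional and irreducible. The commutative algebra $U(\tlie h)_\F$ has an eigenvector in the weight space of a maximal weight. This is an $\ell$-highest-weight vector. It generates $V$, so it is unique up to a scalar. By Proposition \ref{p:drinfeld} it has a Drinfeld polynomial $\bo$, and $V$ is the unique irreducible quotient of $W_\F(\bo)$. Thus $\bo$ determines $V$.

Conversely, every $\bo\in\mathcal P_\F^+$ factors as in the statement, and $V(\bo)$ is irreducible by (a). By Proposition \ref{p:ev}, the tensor product of the highest-weight vectors is an $\ell$-highest-weight vector with Drinfeld polynomial $\bo$.
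\end{proof}

\begin{thm}\label{t:tensor}
Let $\mu_j\in P_p^+\setminus\{0\}$, $a_j\in\F^\times$ and $l_j\in\Z_{\ge0}$ for $0\le j\le n$, and put $V=\bigotimes_jV(p^{l_j}\mu_j,a_j)$. Then $V$ is irreducible if and only if there are no indices $j\ne j'$ such that $(l_j,a_j)=(l_{j'},a_{j'})$ and $\mu_j,\mu_{j'}$ are joined.

In particular, $V$ is irreducible whenever the pairs $(l_j,a_j)$ are distinct, and the converse holds if $p$ is not special.
\end{thm}

\begin{proof}
Group the factors according to the value of $a_j$. By Theorem \ref{t:class}(a), we may assume that all $a_j$ are equal and consider the $U(\lie g)_\F$-module $\bigotimes_jV(p^{l_j}\mu_j)$.

If two joined weights have the same exponent $l$, the product of the two corresponding factors is a Frobenius pull-back of the reducible module of Lemma \ref{l:joined}. The whole product is then reducible. Otherwise each exponent $l$ occurs at most twice, and two factors with the same exponent combine by Theorem \ref{t:steinberg}(b) into one factor $V(p^l\lambda_l)$ with $\lambda_l\in P_p^+$. The product is then irreducible by Theorem \ref{t:steinberg}(a).
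\end{proof}

\begin{rem}
For special $p$, Theorem \ref{t:steinberg}(b) gives counterexamples to the reducibility asserted in \cite[Lemma 2.10 and Theorem 3.4]{JM}. The smallest occurs in type $B_2$ with $p=2$. The two fundamental irreducible modules have dimension $4$, and their tensor product is the irreducible Steinberg module, of dimension $16$.
\end{rem}

\subsection{Finiteness of the Weyl Modules}
Let $v$ be the generator of $W_\K(\bo)$, and put $\lambda=\wt(\bo)$ and $A=\K[t,t^{-1}]$. For $\alpha\in R^+$ with $h_\alpha=\sum_in_ih_i$, set
\[
m_\alpha=\lambda(h_\alpha),\qquad \bo_\alpha=\prod_i\bo_i^{n_i},\qquad \pi_\alpha=t^{m_\alpha}\bo_\alpha(t^{-1}).
\]
The polynomial $\pi_\alpha$ is monic of degree $m_\alpha$ and has invertible constant term. So $A/\pi_\alpha A$ is spanned by the $t^r$ with $0\le r<m_\alpha$.

\begin{lem}\label{l:division}
For all $k\ge0$ and $f\in A$, the vector $(x_\alpha^-\otimes f)^{(k)}v$ depends only on the class of $f$ in $A/\pi_\alpha A$.
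\end{lem}

\begin{proof}
Write $x=x_\alpha^-$ and $m=m_\alpha$. By \eqref{e:dp}, it is enough to show that $(x\otimes t^s\pi_\alpha)^{(k)}v=0$ for $k>0$ and $s\in\Z$. All degrees below are degrees in $u$, and a series of negative degree is zero.

Take $b=t^s$ and $a=-t^{1-s}$ in \eqref{e:garland}. In view of \eqref{e:H}, \eqref{e:top} and \eqref{e:nil},
\[
\bo_\alpha(u)\Big(x\otimes\frac{t^s}{1-ut}\Big)^{(k)}v
\]
is a polynomial of degree at most $m-k$. Put $F=t^s\bo_\alpha(u)/(1-ut)$. Multiplying by $\bo_\alpha(u)^{k-1}$, we find that $(x\otimes F)^{(k)}v$ has degree at most $k(m-1)$. This also holds for $k=0$.

Now expand $F$ in powers of $u$:
\[
F=q+u^m\,\frac{t^s\pi_\alpha}{1-ut},\qquad q\in A[u],\quad \deg q\le m-1 .
\]
Each $(x\otimes(-q))^{(j)}$ has degree at most $j(m-1)$. By \eqref{e:dp}, it follows that
\[
u^{km}\Big(x\otimes\frac{t^s\pi_\alpha}{1-ut}\Big)^{(k)}v=\sum_{j=0}^k(x\otimes(-q))^{(j)}(x\otimes F)^{(k-j)}v
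\]
has degree at most $k(m-1)$. For $k>0$, its coefficient of $u^{km}$ is therefore zero. That coefficient is $(x\otimes t^s\pi_\alpha)^{(k)}v$.
\end{proof}

\begin{thm}\label{t:weyl}
For every $\bo\in\mathcal P_\K^+$, the $\K$-module $W_\K(\bo)$ is spanned by the finitely many ordered monomials
\[
\prod_{\alpha\in R^+}\ \prod_{0\le r<m_\alpha}(x_{\alpha,r}^-)^{(k_{\alpha,r})}\,v,\qquad 0\le k_{\alpha,r}\le m_\alpha .
\]
In particular, $W_\F(\bo)$ is finite-dimensional. It has $V(\bo)$ as its unique irreducible quotient, and it maps onto every finite-dimensional module generated by an $\ell$-highest-weight vector with Drinfeld polynomial $\bo$.
\end{thm}

\begin{proof}
Give $W_\K(\bo)=U(\tlie n^-)_\K v$ the quotient filtration. Then $B=\gr W_\K(\bo)$ is a cyclic module over the commutative ring $\gr U(\tlie n^-)_\K$, so it is a quotient ring of that ring. The relations given by \eqref{e:nil} and by Lemma \ref{l:division} are homogeneous, so they hold in $B$.

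By the lemma, the $\K$-algebra $B$ is generated by the $(x_{\alpha,r}^-)^{(k)}$ with $0\le r<m_\alpha$. By \eqref{e:nil}, these vanish for $k>m_\alpha$. Since $x^{(k)}x^{(l)}=\binom{k+l}{k}x^{(k+l)}$, the stated monomials span $B$. Hence they span $W_\K(\bo)$. The last sentence of the theorem follows from Proposition \ref{p:drinfeld} and Theorem \ref{t:class}.
\end{proof}

\section{Reduction Modulo $p$}\label{s:red}

Since Theorem \ref{t:weyl} holds over rings, it also yields the lattices of \cite[Theorem 4.5(a)]{JM}. Let $\mathbb A$ be a discrete valuation ring of characteristic zero with residue field $\F$. Let $\F^0$ be an algebraic closure of its fraction field, and write $\overline{\bo}\in\mathcal P_\F^+$ for the reduction of $\bo\in\mathcal P_{\mathbb A}^+$.

\begin{cor}
Let $V$ be a finite-dimensional $U(\tlie g)_{\F^0}$-module generated by an $\ell$-highest-weight vector $v$ with Drinfeld polynomial $\bo\in\mathcal P_{\mathbb A}^+$. Then $L=U(\tlie g)_{\mathbb A}v$ is a free $\mathbb A$-module of finite rank which spans $V$, and $L\otimes_{\mathbb A}\F$ is a nonzero quotient of $W_\F(\overline{\bo})$. Every finite-dimensional irreducible $U(\tlie g)_\F$-module is a quotient of such a reduction.
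\end{cor}

\begin{proof}
Clearly $L$ spans $V$. By Proposition \ref{p:drinfeld}, it is a nonzero torsion-free quotient of $W_{\mathbb A}(\bo)$. It is finitely generated by Theorem \ref{t:weyl}, and hence free. So $L\otimes_{\mathbb A}\F$ is a nonzero quotient of $W_{\mathbb A}(\bo)\otimes_{\mathbb A}\F=W_\F(\overline{\bo})$, and it maps onto $V(\overline{\bo})$. Finally, every element of $\mathcal P_\F^+$ lifts to some $\bo\in\mathcal P_{\mathbb A}^+$, and we may take $V=W_{\F^0}(\bo)$.
\end{proof}

We do not address the conjecture of \cite{JM} that this reduction takes Weyl modules to Weyl modules, nor the block decomposition derived there conditionally. For these see \cite{BMM}.

\end{document}
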